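\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The rigidity criterion in partial flag varieties]{A short proof of the rigidity criterion for Schubert classes in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sub-index of a Schubert class is rigid when its rank conditions hold on every representative of the class. Liu, Sheshmani and Yau showed that an essential sub-index in a partial flag variety is rigid exactly when it is rigid in one of the associated Grassmannians. We give a short proof based on the multiplication of Bruhat cells. It assumes no rigidity theorem, not even for Grassmannians, and it also yields the classification of rigid Schubert classes in type $A$.
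\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schubert variety is cut out by rank conditions with respect to a fixed flag. Another subvariety in the same rational equivalence class may satisfy only some of these conditions. For partial flag varieties, Liu, Sheshmani and Yau \cite{LSY} determined which conditions always survive. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Partial flag varieties of type $A$}
Let $F(d_1,\dots,d_k;n)$ be the variety of flags $\Lambda_1\subset\dots\subset\Lambda_k$ in $V=\mathbb C^n$ with $\dim\Lambda_t=d_t$. A Schubert index $a^\alpha$ consists of \emph{sub-indices} $1\le a_1<\dots<a_{d_k}\le n$ and labels $\alpha_i\in\{1,\dots,k\}$, exactly $d_t$ of the labels being at most $t$. Put $\mu_{i,t}=\#\{s\le i\mid\alpha_s\le t\}$. A complete flag $F_\bullet$ determines the Schubert variety
$$\Sigma_{a^\alpha}=\{\Lambda\mid \dim(F_{a_i}\cap\Lambda_t)\ge\mu_{i,t}\text{ for all }i,t\},$$
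with class $\sigma_{a^\alpha}$ in the Chow group. A subvariety with this class is a \emph{representative}. The sub-index $a_i$ is \emph{essential} if $i=d_k$, or $a_{i+1}>a_i+1$, or $\alpha_{i+1}>\alpha_i$.

\begin{Prob}
For which essential $a_i$ does every representative $X$ admit a subspace $E$ of dimension $a_i$ with
$$\dim(E\cap\Lambda_t)\ge\mu_{i,t}\quad\text{for all }\Lambda\in X\text{ and }\alpha_i\le t\le k\,?$$
\end{Prob}

These essential sub-indices are called \emph{rigid}. We shall see that the inequalities then hold for $t<\alpha_i$ too.

Let $\pi_t$ be the projection to the Grassmannian $G(d_t,n)$. We write $\sigma^{(t)}$ for the class of $\pi_t(\Sigma_{a^\alpha})$, which is denoted $(\pi_t)_*\sigma_{a^\alpha}$ in \cite{LSY}. It is the Schubert class whose sub-indices are the $a_i$ with $\alpha_i\le t$. The main theorem is the following.

\begin{Thm}[{\cite[Theorem 1.2]{LSY}}]\label{main}
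An essential sub-index of $\sigma_{a^\alpha}$ is rigid if and only if it is a rigid sub-index of $\sigma^{(t)}$ for some $1\le t\le k$.
\end{Thm}

The proof also gives the numerical criterion of \cite[Corollary 1.3]{LSY}, in a compact form. Define the \emph{word} $c_1\cdots c_n$ of $a^\alpha$ by $c_{a_i}=\alpha_i$, and $c_j=k+1$ when $j$ is not a sub-index.

\begin{Thm}\label{numerical}
An essential sub-index $p=a_i$ fails to be rigid if and only if
$$2\le p\le n-2\quad\text{and}\quad c_{p-1}\ge c_{p+1}>c_p\ge c_{p+2}.$$
\end{Thm}

The class itself is \emph{rigid} if all its representatives are Schubert varieties. This requires the subspaces $E$ to be nested, which is governed by the following relation.

\begin{Def}\label{arrow}
For essential sub-indices $a_i<a_j$, write $a_i\to a_j$ if $a_j$ is essential for $\sigma^{(t)}$ for some $t\ge\max(\alpha_i,\alpha_j)$. Extend this relation by transitivity.
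\end{Def}

\begin{Thm}[{\cite[Theorem 1.5]{LSY}}]\label{classes}
The class $\sigma_{a^\alpha}$ is rigid exactly when its essential sub-indices are all rigid and are totally ordered by $\to$.
\end{Thm}

The definition in \cite{LSY} is printed with $\min$ in place of $\max$. Remark \ref{minmax} explains why $\max$ is needed.

\subsection{Orthogonal partial flag varieties}
The paper \cite{LSY} also has results on isotropic flags and on multi-rigidity, which we do not reprove. Its orthogonal analogue of Theorem \ref{main} needs a correction: one of our constructions gives a counterexample to \cite[Theorem 1.8]{LSY} as stated.

\subsection{Earlier work and the method}
Rigidity in Grassmannians was studied by Bryant \cite{Bryant} by means of differential systems. Coskun \cite{Coskun} classified the rigid classes there, and Liu \cite{Liu} classified the rigid sub-indices by an induction on hyperplane sections. More recently, Ding and Li \cite{DL} proved the rigidity of smooth Schubert varieties in all simply laced types.

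The proof of Theorem \ref{main} in \cite{LSY} relies on the results of Coskun and Liu. It computes the classes of the general fibers of the maps $\pi_t|_X$, and then transfers a rank condition upwards and downwards by separate arguments. The converse is split into cases, and the classes of the examples are found by intersecting with all Schubert classes of complementary dimension. The fiber computation is used again in \cite{LSY2}.

Our proof needs neither the Grassmannian classification nor any of these computations. Its main step is Lemma \ref{key}: with respect to \emph{any} flag, the position of a general point of a representative of $\sigma_w$ lies above $w$ in the weak order. It follows that one essential rank condition on a subspace implies all the others. This reduces the existence of $E$ to a single class of codimension two, where it is a fact of linear algebra. For the converse, one rational function handles all cases.

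Several ingredients are borrowed. Lemma \ref{sweep} is the geometric form of the operators of Bernstein--Gelfand--Gelfand \cite{BGG} and Demazure \cite{Demazure}, which Brion \cite{Brion} applied to multiplicity-free subvarieties. The form $\omega$ in Proposition \ref{rigid} is a variant of the Chow form. The rigidity of the codimension two class used there is known from \cite{Bryant,Coskun}, and Lemma \ref{plucker} can be found in \cite{EM}. Using a smooth hyperplane section in Proposition \ref{flexible} is an idea from \cite{Coskun}, and moving one member of the flag in Proposition \ref{unlinked} is an idea from \cite{LSY}. All these statements are proved below.

\subsection*{Organization of the paper}
Notation and standard facts are collected in \S\ref{prelim}. Theorems \ref{main} and \ref{numerical} are proved in \S\S\ref{s-sweep}--\ref{s-main}, and Theorem \ref{classes} in \S\ref{s-classes}. The orthogonal example is in \S\ref{orth}.

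\section{Preliminaries}\label{prelim}
This section contains only textbook material. See \cite{Lectures} for the geometry and \cite[Chapters 2 and 3]{BB} for the combinatorics.

\subsection{Complete flag varieties}
Let $\Fl$ be the variety of complete flags $L=(L_d)$ in $V$, with $\dim L_d=d$. We write $w\in S_n$ as $w_1\cdots w_n$, where $w_j=w(j)$. An \emph{inversion} is a pair $i<j$ with $w_i>w_j$, the length $\ell(w)$ is the number of inversions, and $w_0$ is the longest element. An \emph{ascent} is a position $p<n$ with $w_p<w_{p+1}$. For the transposition $s_j=(j\ \,j+1)$, the product $s_jw$ exchanges the values $j,j+1$ in $w$, while $ws_j$ exchanges the entries in positions $j,j+1$. Set
$$r_w(p,d)=\#\{j\le p\mid w_j\le d\}.$$
The relative position $\pos(F,L)$ of two flags is the unique $w$ with $\dim(F_p\cap L_d)=r_w(p,d)$ for all $p,d$. The cell $\{L\mid\pos(F,L)=w\}$ has dimension $\ell(w)$, and its closure is
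$$\Sigma_w(F)=\{L\mid\dim(F_p\cap L_d)\ge r_w(p,d)\text{ for all }p,d\}.$$
We denote its class by $\sigma_w$. We use the following facts.

\begin{itemize}
\item[(S1)] The Schubert classes form a basis of the Chow group. The class of a nonzero effective cycle is nonzero and has nonnegative coefficients. Hence an effective cycle of class $\sigma_w$ is an irreducible subvariety with multiplicity one.
\item[(S2)] If $\ell(vu)=\ell(v)+\ell(u)$, then $\pos(F,L')=vu$ if and only if there is a flag $L$ with $\pos(F,L)=u$ and $\pos(L,L')=v$, and this $L$ is unique. If $\ell(vu)<\ell(v)+\ell(u)$, then $\bigcup_{L\in\Sigma_u(F)}\Sigma_v(L)$ has dimension less than $\ell(v)+\ell(u)$.
\item[(S3)] If a reduced expression for $u$ has a reduced expression for $w$ as a subword, then $r_u\le r_w$.
\item[(S4)] If every inversion of $w$ is an inversion of $w'$, then $w'$ is reached from $w$ by length-increasing steps $u\mapsto s_ju$, each of which adds one inversion.
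\item[(S5)] The set $\Sigma_w(F)$ is cut out by the conditions in which $p$ is an ascent.
\end{itemize}
To see (S5), note that if $w_{p+1}>\dots>w_q$ and $p<j<q$, then $r_w(j,d)$ is the larger of $r_w(p,d)$ and $r_w(q,d)-(q-j)$. So the conditions on $F_p$ and $F_q$ imply those on $F_j$.

\subsection{Partial flag varieties}\label{dictionary}
Let $\pi:\Fl\to F(d_1,\dots,d_k;n)$ be given by $\Lambda_t=L_{d_t}$. If $a^\alpha$ has word $c$, then $\pi^{-1}(\Sigma_{a^\alpha})=\Sigma_w$, where $w$ is determined by
\begin{equation}\label{standard}
w_i<w_j\iff c_i<c_j\qquad(i<j).
\end{equation}
In particular $\pi^*$ is injective. We have $w_j\le d_t$ if and only if $c_j\le t$, so that $\mu_{i,t}=r_w(a_i,d_t)$. The essential sub-indices smaller than $n$ are exactly the ascents of $w$.

\section{The rigidity problem in flag varieties of type $A$}
We work in $\Fl$ first and return to partial flags in \S\ref{s-main}.

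\begin{Def}
Let $X$ represent $\sigma_w$. A subspace $E$ of dimension $p$ \emph{fits $X$ at level $d$} if
$$\dim(E\cap L_d)\ge r_w(p,d)\quad\text{for all }L\in X.$$
It \emph{fits $X$} if it does so at every level. An ascent $p$ is \emph{rigid for $w$} if every representative of $\sigma_w$ is fitted by a subspace of dimension $p$.
\end{Def}

\subsection{Classes of swept varieties and of projections}\label{s-sweep}
For an irreducible subvariety $X\subset\Fl$, put $\Sigma_v(X)=\bigcup_{L\in X}\Sigma_v(L)$. For instance, $\Sigma_{s_j}(X)$ is obtained from $X$ by letting $L_j$ vary freely between $L_{j-1}$ and $L_{j+1}$.

\begin{Lem}\label{sweep}
Let $X$ represent $\sigma_w$. Then $\Sigma_v(X)$ is an irreducible subvariety containing $X$. If $\ell(vw)=\ell(v)+\ell(w)$, it represents $\sigma_{vw}$. Otherwise its dimension is less than $\ell(v)+\ell(w)$.
\end{Lem}

\begin{proof}
Consider $\{(L,L')\mid L'\in\Sigma_v(L)\}$ with its two projections to $\Fl$. The first is a locally trivial bundle with fiber $\Sigma_v$, and the second is proper. So $\Sigma_v(X)=\pr_2(\pr_1^{-1}X)$ is closed and irreducible, and
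$$\pr_{2*}\pr_1^*[X]=\delta\,[\Sigma_v(X)]$$
for an integer $\delta\ge0$ which vanishes exactly when $\dim\Sigma_v(X)<\ell(v)+\ell(w)$. The left side depends only on $[X]$. Taking $X=\Sigma_w(F)$ and using (S2), we find that it is $\sigma_{vw}$ if the lengths add, and zero otherwise. Now apply (S1).
\end{proof}

\begin{Cor}\label{projection}
Let $X$ represent $\sigma_w$, and let $\pi$ be the projection to a partial flag variety. Then $[\pi(X)]=[\pi(\Sigma_w)]$. If $\Sigma_w$ is a union of fibers of $\pi$, then so is $X$.
\end{Cor}

\begin{proof}
Suppose that $\pi$ forgets $L_j$ and that $\ell(s_jw)>\ell(w)$. Replacing $X$ and $w$ by $\Sigma_{s_j}(X)$ and $s_jw$ changes neither image. So we may assume that $\ell(s_jw)<\ell(w)$ for every forgotten $L_j$, as is already the case if $\Sigma_w$ is a union of fibers. For these $j$, Lemma \ref{sweep} gives $\Sigma_{s_j}(X)=X$. Any two flags in a fiber are joined by changing one forgotten subspace at a time, so $X=\pi^{-1}\pi(X)$. The same holds for $\Sigma_w$, and $\pi^*$ is injective.
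\end{proof}

\subsection{One rank condition implies the others}

\begin{Lem}\label{key}
Let $X$ represent $\sigma_w$, let $F$ be any complete flag, and let $u=\pos(F,L)$ for a general $L\in X$. Then $u=wz$ with $\ell(u)=\ell(w)+\ell(z)$.
\end{Lem}

\begin{proof}
Take $v=w_0u^{-1}$, so that $\ell(vu)=\ell(v)+\ell(u)$. A general point $(L,L')$ of $\pr_1^{-1}X$ has $\pos(F,L)=u$ and $\pos(L,L')=v$, so $L'$ determines $L$ by (S2). Hence $\dim\Sigma_v(X)=\ell(v)+\ell(w)$, and Lemma \ref{sweep} forces $\ell(vw)=\ell(v)+\ell(w)$. With $z=w^{-1}u$, this reads $\ell(w_0)-\ell(z)=\ell(w_0)-\ell(u)+\ell(w)$.
\end{proof}

\begin{Prop}\label{onelevel}
Let $X$ represent $\sigma_w$. If a subspace $E$ of dimension $p$ fits $X$ at one level $d$ with $w_p\le d<w_{p+1}$, then it fits $X$.
\end{Prop}

\begin{proof}
Choose a flag $F$ with $F_p=E$ and write $u=wz$ as in Lemma \ref{key}. If $s_p$ occurred in a reduced expression for $z$, then (S3) would give
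$$r_u(p,d)\le r_{ws_p}(p,d)=r_w(p,d)-1,$$
contrary to the hypothesis. So $z$ preserves $\{1,\dots,p\}$, and $r_u(p,\cdot)=r_w(p,\cdot)$. The required inequalities thus hold at a general point of $X$, and hence on all of $X$.
\end{proof}

Together with Corollary \ref{projection}, this already gives the ``if'' part of Theorem \ref{main}.

\subsection{Rigid ascents}

\begin{Lem}\label{descend}
Suppose that every inversion of $w$ is an inversion of $w'$. Then a rigid ascent $p$ of $w'$ is a rigid ascent of $w$.
\end{Lem}

\begin{proof}
By (S4) we may assume that $w'=s_jw$. Let $X$ represent $\sigma_w$, and let $E$ be a subspace of dimension $p$ fitting $\Sigma_{s_j}(X)$. Since $r_w(p,d)=r_{w'}(p,d)$ for $d\ne j$, it fits $X$ at every level $d\ne j$. As $p$ is an ascent of both $w$ and $w'$, we have $(w_p,w_{p+1})\ne(j,j+1)$. So some $d\neq j$ satisfies $w_p\le d<w_{p+1}$, and Proposition \ref{onelevel} applies.
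\end{proof}

\begin{Lem}\label{plucker}
Let $\omega\ne0$ be an alternating $m$-form on $V$, with $m\ge2$. If every $2$-form $\omega(\cdot,\cdot,v_3,\dots,v_m)$ has rank at most $2$, then the kernel of $\omega$ has codimension $m$.
\end{Lem}

\begin{proof}
Choose $e_1,\dots,e_m$ with $\omega(e_1,\dots,e_m)=1$. The common kernel $K$ of the $m$ linear forms $\omega(\cdot,e_1,\dots,\widehat{e_i},\dots,e_m)$ is a complement to their span. It suffices to show that $K\subset\ker\omega$. If not, take the least $j\ge1$ such that, after renumbering the $e_i$,
$$\omega(f_1,\dots,f_j,e_{j+1},\dots,e_m)\ne0\quad\text{for some }f_1,\dots,f_j\in K.$$
Then $j\ge2$ by the definition of $K$. Put $\beta=\omega(\cdot,\cdot,e_3+f_3,\dots,e_j+f_j,e_{j+1},\dots,e_m)$. Expanding and using the minimality of $j$, we get $\beta(e_1,e_2)\ne0$, $\beta(f_1,f_2)\ne0$, and $\beta(e_a,f_b)=0$ for $a,b\in\{1,2\}$. So $\beta$ has rank at least $4$, a contradiction.
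\end{proof}

\begin{Prop}\label{rigid}
An ascent $p$ of $w$ is rigid unless
\begin{equation}\label{pattern}
2\le p\le n-2\quad\text{and}\quad w_{p-1}>w_{p+1}>w_p>w_{p+2}.
\end{equation}
\end{Prop}

\begin{proof}
If \eqref{pattern} fails, then $p=n-1$, or $w_p<w_{p+2}$, or $p=1$, or $w_{p-1}<w_{p+1}$. Passing to annihilators in $V^*$ replaces $(w,p)$ by $(w_0ww_0,n-p)$ and turns the last two cases into the first two.

If $p=n-1$, Lemma \ref{descend} lets us assume that $w=(n,\dots,3,1,2)$, so that $\Sigma_w=\{L_1\subset F_{n-1}\}$. By Corollary \ref{projection}, every representative is the preimage of a hyperplane in $\mathbb P(V)$, and we are done.

Suppose that $w_p<w_{p+2}$, and put $m=n-p\ge2$. By Lemma \ref{descend} we may assume that all pairs other than $(p,p+1)$ and $(p,p+2)$ are inversions. Then
$$w=(n,\dots,m+2,\ m-1,\ m+1,\ m,\ m-2,\dots,1),$$
$$\Sigma_w=\{F_p\cap L_{m-1}\ne0\},\qquad\Sigma_{s_{m-1}w}=\{F_p\cap L_m\ne0\}.$$
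Let $X$ represent $\sigma_w$. By Corollary \ref{projection}, $X$ is the preimage of a subvariety $Y\subset G(m-1,n)$ of codimension two, and $X$ maps onto $G(m-2,n)$. Likewise $\Sigma_{s_{m-1}}(X)$ is the preimage of a divisor in the Pl\"ucker hyperplane class of $G(m,n)$. This divisor is defined by an alternating $m$-form $\omega\neq0$, which therefore vanishes on every $m$-plane containing a member of $Y$.

Let $A=\langle v_3,\dots,v_m\rangle$ be any point of $G(m-2,n)$. By the theorem on fiber dimension, applied to $X\to G(m-2,n)$, the members of $Y$ containing $A$ form a subset of codimension at most two in $\mathbb P(V/A)$. This subset lies in the kernel of $\omega(\cdot,\cdot,v_3,\dots,v_m)$, so that form has rank at most $2$. By Lemma \ref{plucker}, $E=\ker\omega$ has dimension $p$.

Now $\omega$ is a volume form on $V/E$, so every $m$-plane on which it vanishes meets $E$. Thus $E$ fits $X$ at level $m$. Since $w_p\le m<w_{p+1}$, it fits $X$.
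\end{proof}

\subsection{Non-rigid ascents}

\begin{Ex}
For $w=4231$, the Schubert variety is the preimage of the set of planes in $\mathbb C^4$ that meet $F_2$. This set is a singular hyperplane section of the quadric $G(2,4)$. A smooth hyperplane section has the same class. No plane meets all its members, since it is not contained in a singular hyperplane section.
\end{Ex}

The general case is a pullback of this one.

\begin{Prop}\label{flexible}
If \eqref{pattern} holds, then $p$ is not rigid for $w$.
\end{Prop}

\begin{proof}
Fix a flag $F$. Let $P\subset GL(V)$ be the stabilizer of all $F_j$ with $j\ne p-1,p,p+1$, and let $O\subset\Fl$ be the $P$-orbit containing the cell of $w$. For these $j$ we have $\dim(F_j\cap L_d)=r_w(j,d)$ on $O$. Put $U=F_{p+2}/F_{p-2}$. For $L\in O$, let $M_d$ be the image of $L_d\cap F_{p+2}$ in $U$. Then
$$\phi:O\to G(2,U),\qquad L\mapsto M_{w_p},$$
is an equivariant map of homogeneous spaces, so it is smooth and surjective.

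Let $F_{p-2}\subset E\subset F_{p+2}$ with $\dim E=p$, and let $L\in O$. By \eqref{pattern}, the condition $\dim(E\cap L_d)\ge r_w(p,d)$ asks that $E/F_{p-2}$ meet $M_d$ in dimension at least $0,0,1,1,2$ when $\dim M_d=0,1,2,3,4$, respectively. This is automatic unless $\dim M_d=2$. Hence
\begin{equation}\label{local}
\dim(E\cap L_d)\ge r_w(p,d)\text{ for all }d\iff\phi(L)\cap(E/F_{p-2})\ne0.
\end{equation}
Choose a basis $u_1,\dots,u_4$ of $U$ with $F_p/F_{p-2}=\langle u_1,u_2\rangle$. In the Pl\"ucker coordinates $x_{ij}$, let $H_\lambda\subset G(2,U)$ be the section $x_{34}=\lambda x_{12}$. It is smooth for $\lambda\ne0$. Since $p\pm1$ are not ascents, (S5) and \eqref{local} give $\Sigma_w(F)\cap O=\phi^{-1}(H_0)$. Let $X$ be the closure of $\phi^{-1}(H_\lambda)$ for a general $\lambda$.

\emph{The class of $X$ is $\sigma_w$.} Regard $f=\phi^*(x_{34}/x_{12})$ as a rational function on the normalization of $\overline O$, and let $D$ be one of the finitely many prime divisors outside $O$. The connected group $P$ preserves $D$. An element of $P$ exchanging $u_1,u_2$ with $u_3,u_4$ takes $f$ to $1/f$. So $f$ has order zero along $D$, and so does $f-\lambda$ for general $\lambda$. As $\phi$ is smooth, the divisor of $(f-\lambda)/f$ pushes forward to the cycle $X-\Sigma_w(F)$.

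\emph{No subspace of dimension $p$ fits $X$.} The unipotent radical $N$ of $P$ acts trivially on $U$, so it preserves $X$. The subspaces that fit $X$ therefore form a closed $N$-stable subset of $G(p,n)$. If this subset is nonempty, it contains an $N$-stable subspace $E$, by Borel's fixed point theorem. For $j=p\pm2$ the group $N$ contains $1+\mathrm{Hom}(V/F_j,F_j)$, so $E\subset F_j$ or $E\supset F_j$. Thus $F_{p-2}\subset E\subset F_{p+2}$. By \eqref{local}, the plane $E/F_{p-2}$ meets every member of the smooth section $H_\lambda$, which is impossible.
\end{proof}

\subsection{General partial flag varieties}\label{s-main}

\begin{proof}[Proof of Theorems \ref{main} and \ref{numerical}]
A sub-index equal to $n$ is rigid for both $\sigma_{a^\alpha}$ and $\sigma^{(k)}$, with $E=V$. So let $p=a_i<n$ be essential, and take $w$ as in \S\ref{dictionary}. By Corollary \ref{projection}, $X\mapsto\pi^{-1}(X)$ is a bijection between the representatives of $\sigma_{a^\alpha}$ and those of $\sigma_w$. Since $w_p\le d_{\alpha_i}<w_{p+1}$, Proposition \ref{onelevel} shows that a subspace satisfying the rank condition on $X$ for $t=\alpha_i$ fits $\pi^{-1}(X)$, and so satisfies it for every $t$. Hence $p$ is rigid for $\sigma_{a^\alpha}$ if and only if it is rigid for $w$. Propositions \ref{rigid} and \ref{flexible}, translated by \eqref{standard}, now give Theorem \ref{numerical}.

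The word of $\sigma^{(t)}$ has the letter $1$ where $c_j\le t$ and the letter $2$ elsewhere. So $p$ is an essential sub-index of $\sigma^{(t)}$ exactly when $c_p\le t<c_{p+1}$. For such $t$, Theorem \ref{numerical} applied to $G(d_t,n)$ says that $p$ fails to be rigid for $\sigma^{(t)}$ if and only if
$$2\le p\le n-2\quad\text{and}\quad c_{p+2}\le t<c_{p-1}.$$
This holds for all $t$ with $c_p\le t<c_{p+1}$ if and only if $2\le p\le n-2$, $c_{p+2}\le c_p$ and $c_{p+1}\le c_{p-1}$. That is the condition for $p$ not to be rigid for $\sigma_{a^\alpha}$, and Theorem \ref{main} follows.
\end{proof}

\subsection{Rigid Schubert classes}\label{s-classes}
To classify the rigid classes, it remains to decide when two subspaces that fit a representative are nested.

\begin{Lem}\label{nested}
Let $E$ and $E'$, of dimensions $1\le p\le q<n$, fit a representative $X$ of $\sigma_w$. If $w_p<w_{q+1}$, then $E\subset E'$. In particular, if $p$ is an ascent, at most one subspace of dimension $p$ fits $X$.
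\end{Lem}

\begin{proof}
Suppose that $E=(E\cap E')\oplus\langle x_1,\dots,x_h\rangle$ with $h\ge1$. We first reduce to $h=1$. Choose $y_2,\dots,y_h\in E'$ independent modulo $E\cap E'$. For $\epsilon\neq0$, let $g_\epsilon\in GL(V)$ send $x_i$ to $y_i+\epsilon x_i$ for $i\ge2$, and be the identity on $x_1$, on $E'$ and on a complement of $E+E'$. As $\epsilon\to0$, the cycles $g_\epsilon X$ tend to a representative of $\sigma_w$, by (S1). Rank conditions are closed, so this limit is fitted by $E'$ and by $\lim g_\epsilon E=(E\cap E')\oplus\langle x_1,y_2,\dots,y_h\rangle$.

So assume that $\dim(E\cap E')=p-1$ and $\dim(E+E')=q+1$. Apply Lemma \ref{key} to a flag containing these two subspaces. By (S3) we have $r_u\le r_w$. Hence, for general $L\in X$,
\begin{align*}
r_w(p,d)+r_w(q,d)&\le\dim(E\cap L_d)+\dim(E'\cap L_d)\\
&\le\dim(E\cap E'\cap L_d)+\dim((E+E')\cap L_d)\\
&\le r_w(p-1,d)+r_w(q+1,d).
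\end{align*}
For $d=w_p$ the last line equals $r_w(p,d)-1+r_w(q,d)$, a contradiction.
\end{proof}

For $w=3412$, the Schubert conditions are $F_1\subset L_3$ and $L_1\subset F_3$, and the class does not change when $F_3$ is moved off $F_1$. The next proposition extends this example.

\begin{Prop}\label{unlinked}
If $p<q$ are successive ascents of $w$ and $w_p>w_{q+1}$, then $\sigma_w$ is not rigid.
\end{Prop}

\begin{proof}
Let $F_j=\langle e_1,\dots,e_j\rangle$. Consider the linear forms $\xi_\epsilon=e_{q+1}^*-\epsilon e_p^*$ on $F_{q+1}$, with kernels $E_\epsilon$. Then $E_0=F_q$ and $F_p\not\subset E_1$. Let $O$ be the orbit containing the cell of $w$ under the stabilizer of all $F_j$ with $j\le p$ or $j>q$. Put $\tau=w_{q+1}-1$. A flag $L\in O$ satisfies
\begin{equation}\label{moved}
\dim(E_\epsilon\cap L_d)\ge r_w(q,d)\quad\text{for all }d
\end{equation}
if and only if $\xi_\epsilon$ vanishes on $L_\tau\cap F_{q+1}$. Since $w_p>\tau$, we have $L_\tau\cap F_p\subset F_{p-1}\subset E_\epsilon$. So \eqref{moved} describes the zero locus $Z\subset O\times\mathbb A^1$ of the section $\xi_\epsilon$ of $M^*$, where $M$ is the vector bundle with fiber
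$$(L_\tau\cap F_{q+1})/(L_\tau\cap F_p)\subset F_{q+1}/F_p.$$

This bundle is the pullback of the tautological bundle under an equivariant, hence smooth, map from $O$ to a Grassmannian of $F_{q+1}/F_p$. As $\xi_0$ is a nonzero linear form on $F_{q+1}/F_p$, the section $\xi_0$ vanishes transversally on $O$. Therefore $Z\to\mathbb A^1$ is smooth along its fiber over $0$, which is $\Sigma_w(F)\cap O$ by (S5).

Let $\mathcal X\subset\Fl\times\mathbb A^1$ be the closure of the component of $Z$ containing this fiber. It is proper and flat over $\mathbb A^1$. Its fiber over $0$ is supported on $\Sigma_w(F)$, again by (S5), and is generically reduced. So its fiber $X$ over $1$ represents $\sigma_w$. Both $F_p$ and $E_1$ fit $X$. If $X$ were $\Sigma_w(F')$, the uniqueness in Lemma \ref{nested} would give $F_p=F'_p\subset F'_q=E_1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
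Take $w$ as in \S\ref{dictionary}. By Corollary \ref{projection}, $\sigma_{a^\alpha}$ is rigid if and only if $\sigma_w$ is. The order $\to$ is total exactly when any two successive essential sub-indices $p<q$ are directly related. For $q=n$ this always holds, with $t=k$. For $q<n$ it means that $\max(c_p,c_q)\le t<c_{q+1}$ for some $t$, that is, $w_p<w_{q+1}$.

If some ascent is not rigid, then $\sigma_w$ is not rigid. If the order is not total, Proposition \ref{unlinked} gives the same conclusion. Conversely, suppose that all ascents are rigid and the order is total, and let $X$ represent $\sigma_w$. For each ascent choose a subspace of that dimension fitting $X$. By Lemma \ref{nested}, these subspaces belong to one complete flag $F$. Then $X\subset\Sigma_w(F)$ by (S5), and the dimensions agree, so $X=\Sigma_w(F)$.
\end{proof}

\begin{Rem}\label{minmax}
An essential $a_j$ is always essential for $\sigma^{(\alpha_j)}$. With $\min$ in Definition \ref{arrow}, the order would therefore always be total. But the class $\sigma_{1^2,3^1,4^2}$ of $F(1,3;4)$, for which $w=3412$, is not rigid although all its sub-indices are. This example appears in \cite{LSY}.
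\end{Rem}

\section{The rigidity problem in orthogonal flag varieties: an example}\label{orth}
We finish by applying the construction of Proposition \ref{flexible} to isotropic flags. Nothing above depends on this section.

Let $V=\mathbb C^{11}$ carry a nondegenerate symmetric form $(\,,)$, and fix isotropic subspaces $F_2\subset F_4$. In the variety $OF(1,4;11)$ of isotropic flags $\Lambda_1\subset\Lambda_2$ of dimensions $1$ and $4$, let $\Sigma$ be the closure of the locus
$$\Lambda_2\cap F_4=\Lambda_1,\qquad\dim(\Lambda_2\cap F_4^\perp)=2,\qquad\dim(\Lambda_2\cap F_2^\perp)=3.$$
In the notation of \cite{LSY}, this is the Schubert variety with $a^\alpha=(4^1)$ and $b^\beta=(0^2,2^2,4^2)$. The sub-index $a_1=4$ is rigid for the first projection, because a projective variety of degree one is linear. Moreover $a_1\Rightarrow b_3\Rightarrow b_2$ in the sense of \cite[Definition 1.7]{LSY}, whether it is read with $\min$ or with $\max$. So \cite[Theorem 1.8]{LSY} asserts that $b_2=2$ is rigid. This means that every representative admits an isotropic plane $E$ with $\dim(\Lambda_2\cap E^\perp)\ge3$, or equivalently $E\cap\Lambda_2^\perp\ne0$, at all of its points.

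\begin{Prop}
Some representative of $[\Sigma]$ admits no such plane.
\end{Prop}

\begin{proof}
The stabilizer $P$ of $F_4$ in $SO(V)$ is connected and maps onto $GL(F_4)$. Let $O$ be the $P$-orbit containing the open cell of $\Sigma$. The equivariant map
$$\phi:O\to G(2,F_4),\qquad\phi(\Lambda)=\Lambda_2^\perp\cap F_4,$$
satisfies $\Sigma\cap O=\phi^{-1}(H_0)$, where $H_0$ is the set of planes meeting $F_2$. The rational function in the proof of Proposition \ref{flexible}, with $U=F_4$, shows that the closure $X$ of $\phi^{-1}(H_\lambda)$ represents $[\Sigma]$ for general $\lambda$.

If $X$ admits a plane $E$ as above, then by Borel's theorem it admits one that is stable under the unipotent radical of $P$. The Lie algebra of this radical contains the maps $v\mapsto(v,x)y-(v,y)x$ for $x\in F_4$ and $y\in F_4^\perp$. So a stable subspace containing a vector $v\notin F_4$ contains $F_4\cap v^\perp$, which has dimension at least $3$. Hence $E\subset F_4$. Then $E$ meets every member of the smooth section $H_\lambda$, which is impossible.
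\end{proof}

\end{document}
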